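\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\scC}{\mathcal{C}}
\newcommand{\scD}{\mathcal{D}}
\newcommand{\scS}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
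\newcommand{\lev}{\operatorname{lev}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\spn}{\operatorname{span}}
\allowdisplaybreaks

\begin{document}

\title[Chromatic quasi-polynomials and simplicial posets]{Chromatic quasi-polynomials and strongly connected simplicial posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tran and Yoshinaga identified each constituent of the chromatic quasi-polynomial of a list of nonzero integer vectors with the characteristic polynomial of a poset of torsion layers. These posets need not be pure. We prove that they can be replaced by a nested family of pure, strongly connected simplicial posets, and that the same holds for the $G$-characteristic polynomial of every torsion-wise finite abelian group $G$. An asymptotic converse shows that this accounts for all linear inequalities among the coefficients that hold along every chain of divisors. We also determine exactly when one $G$-characteristic polynomial always bounds another coefficientwise.
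\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A finite list $\A$ of nonzero vectors in $\Z^\ell$ defines a hyperplane arrangement in $\R^\ell$, a toric arrangement in $(\mathbb S^1)^\ell$, and an arrangement of subgroups of $(\Z/q\Z)^\ell$ for every $q>0$. The size of the complement of the last one is a quasi-polynomial in $q$, known as the \emph{characteristic} or \emph{chromatic quasi-polynomial} (\cite{KTT08}, \cite{BM14}). Its constituents $f_\A^k(t)$ are the cases $G=\Z/k\Z$ of the \emph{$G$-characteristic polynomial} $\chi^G_\A(t)$ of \cite{LTY21}. Tran and Yoshinaga \cite{TY19}, building on \cite{Mo12}, expressed $\chi_\A^G$ through an intersection poset when $G$ is an abelian Lie group of positive dimension with finitely many components. They also proved that $f^k_\A$ is the characteristic polynomial of the poset $L[k]$ of those layers of the toric arrangement which contain a $k$-torsion point.

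Since then the minimum period has been determined \cite{HTY23}, and the theory has been carried over to residually finite Dedekind domains (\cite{KT24}, \cite{KNT25}). Much less is known about the shape of the constituents. Let $r$ be the rank of $\A$, and write
$$f^k_\A(t)=\sum_{j=0}^r(-1)^jb_j(k)\,t^{\ell-j}.$$
For $k=1$ the $b_j(k)$ are the face numbers of the broken circuit complex, which is pure and shellable (e.g., \cite{Bj92}), and many inequalities follow (e.g., \cite{DW74}, \cite{WYZ}). The last constituent is controlled in a similar way by the positivity of the arithmetic Tutte polynomial \cite{DM13}. For general $k$, the theorem of Tran and Yoshinaga gives the inequalities $0\le b_j(k)\le b_j(k')$ for $k\mid k'$, due to Chen and Wang \cite{CW12} (see \cite{CF26} for a non-central version). It gives no evident relation between different degrees $j$, because $L[k]$ need not be pure and may fall apart when its least element is removed (Example \ref{ex:small}).

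Our main result is that the posets can be chosen without these defects. There are \emph{pure, strongly connected simplicial posets} $P[k]$ of rank $r$, nested according to divisibility, whose characteristic polynomials are the $f^k_\A$ (Corollary \ref{cor:constituents}). We prove this for the polynomials $\chi^K_\A$ of all subgroups $K$ of an arbitrary torsion-wise finite abelian group simultaneously (Theorem \ref{thm:main}). As a consequence, for $k\mid k'$ the inequalities $\delta_j\ge0$ for the differences $\delta_j=b_j(k')-b_j(k)$ improve to
\begin{equation}
\label{eq:intro}
0\le\frac{\delta_1}{\binom{r-1}{0}}\le\frac{\delta_2}{\binom{r-1}{1}}\le\cdots\le\frac{\delta_r}{\binom{r-1}{r-1}},
\end{equation}
and \eqref{eq:intro} also holds for $\delta_j=b_j(k)-\binom rj$.

The second result is a converse. Every sequence satisfying \eqref{eq:intro} is a limit of rescaled differences of constituents (Theorem \ref{thm:converse}). Thus no further linear inequality holds for all lists and all moduli, and ``strongly connected'' cannot be strengthened to any property that would force one. The third result compares groups neither of which contains the other. The unsigned coefficients of $\chi_\A^G$ are bounded by those of $\chi_\A^{G'}$ for all lists of integer vectors if and only if, for every $d$, the group $G$ has at most as many $d$-torsion elements as $G'$ (Theorem \ref{thm:compare}).

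Section \ref{sec:prelim} collects what we need on $G$-characteristic polynomials, M\"obius functions and simplicial posets. In Section \ref{sec:arith} we split $\chi^G_\A$ according to the finite subgroups of $G$ and develop a method for proving inequalities one prime at a time. Section \ref{sec:comb} contains the proof of the main theorem. In Section \ref{sec:const} we apply it to the constituents and prove the converse. We also show there that an exact converse is false, and that the main theorem fails for lists in groups with torsion.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $\Gamma$ is a finitely generated abelian group of rank $\ell$, and $\A$ is a finite list in $\Gamma$. For a sublist $\scS\subseteq\A$, let $r_\scS$ be the rank of the subgroup $\langle\scS\rangle$, and put
$$\overline{\scS}:=\{x\in\Gamma\mid nx\in\langle\scS\rangle\text{ for some }n>0\},\qquad Q_\scS:=\overline\scS/\langle\scS\rangle .$$
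Thus $Q_\scS$ is the torsion subgroup of $\Gamma/\langle\scS\rangle$. We write $r:=r_\A$ and $[r]:=\{1,\dots,r\}$, and $\rho$ for the least common multiple of the exponents of the groups $Q_\scS$. Braces around singletons are often omitted.

\subsection{$G$-characteristic polynomials}
The letters $G$ and $G'$ always denote \emph{torsion-wise finite} abelian groups, meaning that $G[d]:=\{x\in G\mid dx=0\}$ is finite for all $d>0$. The $p$-primary part of the torsion subgroup of $G$ is denoted by $G_p$. Following \cite{LTY21}, set
$$\chi^G_\A(t):=\sum_{\scS\subseteq\A}(-1)^{\#\scS}\,\#\Hom(Q_\scS,G)\,t^{\ell-r_\scS}=\sum_{j=0}^r(-1)^jb_j(G)\,t^{\ell-j},$$
and $\bb(G):=(b_0(G),\dots,b_r(G))$. For $G=\Z/k\Z$ we write $f^k_\A(t)$, $b_j(k)$ and $\bb(k)$. The polynomial $f^k_\A$ depends only on $\gcd(k,\rho)$. By inclusion-exclusion, if $q\equiv k \bmod\rho$, then $f_\A^k(q)$ counts the homomorphisms $\Gamma\to\Z/q\Z$ vanishing at no element of $\A$. So $f^k_\A$ is the \emph{$k$-constituent} of the chromatic quasi-polynomial.

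Suppose that $G=(\mathbb S^1)^a\times\R^b\times F$ with $F$ finite and $n:=a+b>0$. Put $T_\scS:=\{\varphi\in\Hom(\Gamma,G)\mid\varphi(\scS)=0\}$. Let $L$ be the set of connected components of the groups $T_\scS$ that lie in no $T_\alpha$ with $\alpha\in\A$ a torsion element, ordered by reverse inclusion. Each $\scC\in L$ lies above a unique minimal element, and $\mu(\scC)$ denotes the M\"obius function of the interval between the two. For $G=\mathbb S^1$, let $L[k]$ consist of the members of $L$ containing a point of order dividing $k$.

\begin{theorem}[\cite{TY19}]
\label{thm:TY}
With this notation,
$$\sum_{\scC\in L}\mu(\scC)\,t^{\dim\scC}=\chi^G_\A(\#F\cdot t^n),\qquad \sum_{\scC\in L[k]}\mu(\scC)\,t^{\dim\scC}=f^k_\A(t).$$
\end{theorem}

\subsection{M\"obius invariants}
Let $\B$ be a finite list in a finite-dimensional vector space over a field $\mathbb F$. A \emph{flat} of $\B$ is a subspace spanned by a sublist. For any subspace $Y$, put
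$$\nu_\B(Y):=\sum_{\scS\subseteq\B,\ \spn\scS=Y}(-1)^{\#\scS-\dim Y}.$$

\begin{lemma}\quad
\label{lem:nu}
\begin{enumerate}
\item If $0\in\B$ or $Y$ is not a flat, then $\nu_\B(Y)=0$. Otherwise $\nu_\B(Y)\ge1$, and $(-1)^{\dim Y}\nu_\B(Y)$ is the M\"obius function $\mu(0,Y)$ of the lattice of flats.
\item If $0\ne z\in Y$, then $\nu_\B(Y)\le\sum_{X\oplus\mathbb Fz=Y}\nu_\B(X)$, with equality when $z\in\B$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $0\in\B$, the terms cancel in pairs, so assume $0\notin\B$. Order $\B$ linearly; a broken circuit is a circuit with its first element removed. By the theorems of Whitney and Rota (\cite{Ro64}, \cite[\S7.4]{Bj92}), for a flat $Y$ the number $\nu_\B(Y)$ equals $(-1)^{\dim Y}\mu(0,Y)$, is positive, and counts the bases of $Y$ in $\B$ containing no broken circuit. This is (1).

The equality in (2) is Weisner's theorem \cite{Ro64} if $Y$ is a flat, and both sides vanish otherwise. In general, append $z$ to $\B$ as the last element. This creates no new broken circuit inside $\B$, so $\nu_\B(Y)\le\nu_{\B\cup z}(Y)$. Now apply the equality to $\B\cup z$, noting that $\nu_{\B\cup z}(X)=\nu_\B(X)$ when $z\notin X$.
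\end{proof}

\subsection{Simplicial posets}
A \emph{simplicial poset} is a finite poset $P$ with a least element $\hat0$ in which every interval $[\hat0,x]$ is a Boolean lattice \cite{St91}. Its elements are \emph{faces}, and the maximal ones are \emph{facets}. It is \emph{pure} of rank $r$ if all facets have rank $r$. It is \emph{strongly connected} of rank $r$ if, in addition, any two facets are joined by a sequence of facets in which consecutive members share a face of rank $r-1$. If $P$ has $n_j(P)$ faces of rank $j$, its characteristic polynomial, normalized to have degree $\ell$, is
$$\chi_P(t):=\sum_{x\in P}\mu(\hat0,x)\,t^{\ell-\rk x}=\sum_j(-1)^jn_j(P)\,t^{\ell-j}.$$

Let $r\ge1$. An \emph{up-set} is a family of subsets of $[r]$ closed under taking supersets. We call it \emph{rooted} if it is nonempty and some element of $[r]$, a \emph{root}, belongs to all its members. Put $\bc:=\bigl(\binom r0,\dots,\binom rr\bigr)$ and
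$$\K_r:=\left\{(0,x_1,\dots,x_r)\in\R^{r+1}\ \middle|\ 0\le\frac{x_1}{\binom{r-1}{0}}\le\cdots\le\frac{x_r}{\binom{r-1}{r-1}}\right\}.$$

\begin{lemma}\quad
\label{lem:cone}
\begin{enumerate}
\item If a rooted up-set has $x_j$ members of size $j$, then $(x_0,\dots,x_r)\in\K_r$.
\item If $P$ is strongly connected of rank $r$, then $(n_j(P))_{j}\in\bc+\K_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
A member of size $j$ lies in $r-j$ members of size $j+1$. A member of size $j+1$ contains at most $j$ members of size $j$, since the root cannot be removed. Hence $(r-j)x_j\le jx_{j+1}$, which is (1). For (2), list the facets so that each one after the first shares a face of rank $r-1$ with an earlier one. The faces of such a facet that lie below no earlier facet form a rooted up-set, so (1) applies.
\end{proof}

\section{The arithmetic}
\label{sec:arith}

\subsection{Layers and their types}
We first remove the topological hypothesis on $G$ from Theorem \ref{thm:TY}. In this subsection $\Gamma$ is arbitrary. For finite abelian groups $H$ and $Q$, let $s_H(Q)$ be the number of surjective homomorphisms $Q\to H$. By duality, it is also the number of embeddings $H\to Q$. Put
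$$\chi_\A^{[H]}(t):=\sum_{\scS\subseteq\A}(-1)^{\#\scS}s_H(Q_\scS)\,t^{\ell-r_\scS}.$$
Sorting homomorphisms by their images, we get
\begin{equation}
\label{eq:types}
\chi_\A^G(t)=\sum_{H\le G,\ H\text{ finite}}\chi^{[H]}_\A(t),
\end{equation}
where only the subgroups of the finite group $G[\rho]$ contribute.

\begin{definition}
A \emph{$G$-layer} is a pair $\scC=(\overline\scS,\psi)$, where $\scS\subseteq\A$ and $\psi:\overline\scS\to G$ is a homomorphism vanishing on $\scS$. Its \emph{rank} is $r_\scS$ and its \emph{type} is the image of $\psi$. Put $\A_\psi:=\A\cap\ker\psi$. Let $L(G)$ be the set of $G$-layers for which $\A_\psi$ contains no torsion element, ordered by extension of homomorphisms.
\end{definition}

Again each $\scC\in L(G)$ lies above a unique minimal element, and $\mu(\scC)$ is defined as before. The next proof follows the argument of \cite{Mo12} and \cite{TY19}.

\begin{proposition}
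\label{prop:layers}
We have $(-1)^{\rk\scC}\mu(\scC)>0$ for all $\scC\in L(G)$. For every finite subgroup $H\le G$,
$$\chi_\A^{[H]}(t)=\sum_{\scC\in L(G)\text{ of type }H}\mu(\scC)\,t^{\ell-\rk\scC}.$$
Consequently $\chi^G_\A(t)=\sum_{\scC\in L(G)}\mu(\scC)\,t^{\ell-\rk\scC}$.
\end{proposition}

\begin{proof}
The number $s_H(Q_\scS)$ counts the $G$-layers $(\overline\scS,\psi)$ of type $H$ with $\scS\subseteq\A_\psi$. Hence a $G$-layer $\scC$ of type $H$ contributes $t^{\ell-\rk\scC}\sum(-1)^{\#\scS}$ to $\chi^{[H]}_\A(t)$, the sum being over all $\scS\subseteq\A_\psi$ with $r_\scS=\rk\scC$. The layers below $\scC$ are the restrictions of $\psi$ to the groups $\overline\scS$ with $\scS\subseteq\A_\psi$. They correspond to the flats of the image of $\A_\psi$ in $\Gamma\otimes\Q$. Now apply Lemma \ref{lem:nu}(1) to this image, and use \eqref{eq:types}.
\end{proof}

\begin{remark}
Theorem \ref{thm:TY} is a special case. For $G$ as in that theorem, the extensions of $\psi$ to $\Gamma$ form a coset of a group isomorphic to $G^{\ell-\rk\scC}$. This coset has $(\#F)^{\ell-\rk\scC}$ components, each of dimension $n(\ell-\rk\scC)$ and with the same lower interval as $\scC$. For $G=\mathbb S^1$, it contains a point of order dividing $k$ exactly when the type of $\scC$ lies in $G[k]$.
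\end{remark}

\subsection{One prime at a time}
From now on, unless stated otherwise, \emph{$\Gamma$ is free}, and flats are flats of $\A$ in $\Gamma\otimes\Q$. Fix a flat $X$, and let $\Sp(X)$ be the set of sublists of $\A$ spanning $X$. For $w:\Sp(X)\to\R$ and $\B\subseteq\A$, put
$$E_\B(w):=\sum_{\scS\in\Sp(X),\ \scS\subseteq\B}(-1)^{\#\scS-\dim X}w(\scS),\qquad E(w):=E_\A(w).$$
For a prime $p$, let $\Lambda_p(\scS)$ be the $\Z_{(p)}$-submodule of $\Gamma\otimes\Q$ generated by $\scS$. It determines the $p$-primary part of $Q_\scS$.

\begin{definition}\quad
\begin{enumerate}
\item A function $w$ on $\Sp(X)$ is \emph{$p$-local} if $w(\scS)$ depends only on $\Lambda_p(\scS)$.
\item A function $u$ on $\Sp(X)$ is a \emph{counting function} if there is a finite family $(\B_x)$ of sublists of $\A$ with $u(\scS)=\#\{x\mid\scS\subseteq\B_x\}$.
\end{enumerate}
\end{definition}

A product of counting functions is a counting function, as one sees by intersecting the sublists. For $u$ as in (2) and any $w$, we have
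\begin{equation}
\label{eq:expand}
E(uw)=\sum_xE_{\B_x}(w).
\end{equation}
The following lemma uses the reduction of a list modulo $p$ with respect to a varying lattice, a device familiar from valuated matroids \cite{DrW92}.

\begin{lemma}
\label{lem:local}
Let $w\ge0$ be $p$-local and let $\B\subseteq\A$. Then $E_\B(w)\ge0$. If $\scS_0\in\Sp(X)$ satisfies $\scS_0\subseteq\B$ and $\B\cap p\Lambda_p(\scS_0)=\emptyset$, then $E_\B(w)\ge w(\scS_0)$.
\end{lemma}

\begin{proof}
Group the terms of $E_\B(w)$ according to $\Lambda=\Lambda_p(\scS)$, which is a free $\Z_{(p)}$-module of rank $\dim X$. Let $\B_\Lambda$ be the image of the list $\B\cap\Lambda$ in the $\mathbb F_p$-vector space $\Lambda/p\Lambda$. By Nakayama's lemma, a sublist of $\B\cap\Lambda$ generates $\Lambda$ if and only if its image spans $\Lambda/p\Lambda$. Hence
$$E_\B(w)=\sum_\Lambda\nu_{\B_\Lambda}(\Lambda/p\Lambda)\,w(\Lambda),$$
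and both assertions follow from Lemma \ref{lem:nu}(1).
\end{proof}

\begin{lemma}
\label{lem:product}
Let $\Pi$ be a finite set of primes. For $p\in\Pi$, let $v_p$ and $w_p$ be $p$-local counting functions, and let $c_p>0$ satisfy $c_pv_p\le w_p$. Then
$$\Bigl(\prod_{p\in\Pi}c_p\Bigr)E\Bigl(\prod_{p\in\Pi}v_p\Bigr)\le E\Bigl(\prod_{p\in\Pi}w_p\Bigr).$$
\end{lemma}

\begin{proof}
For every counting function $u$, formula \eqref{eq:expand} and Lemma \ref{lem:local}, applied to $w_p-c_pv_p$, give $c_pE(uv_p)\le E(uw_p)$. Replace the factors $v_p$ by $w_p$ one after another, taking for $u$ the product of the remaining factors.
\end{proof}

\begin{theorem}
\label{thm:compare}
Let $\Gamma$ be free, and put $\kappa:=\max_{d\mid\rho}\#G[d]/\#G'[d]$. Then
$$b_j(G)\le\kappa^j\,b_j(G')\qquad(0\le j\le r).$$
Moreover, $b_j(G)\le b_j(G')$ holds for all $j$ and all lists of integer vectors if and only if $\#G[d]\le\#G'[d]$ for all $d>0$.
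\end{theorem}

\begin{proof}
For a prime $p\mid\rho$, define $\kappa_p$ like $\kappa$, with $d$ restricted to powers of $p$. Then $\kappa=\prod_p\kappa_p$. Let $X$ be a flat of dimension $j$, and put
$$v_p(\scS):=\#\Hom(Q_\scS,G_p),\qquad w_p(\scS):=\#\Hom(Q_\scS,G'_p).$$
These functions on $\Sp(X)$ are $p$-local. They are counting functions, since $v_p(\scS)$ counts the homomorphisms $\psi:X\cap\Gamma\to G_p[\rho]$ with $\scS\subseteq\A_\psi$, and similarly for $w_p$. As $Q_\scS$ is a quotient of $X\cap\Gamma\simeq\Z^j$, its $p$-primary part is a sum of $j$ cyclic groups of orders dividing $\rho$. So $v_p\le\kappa_p^jw_p$. Apply Lemma \ref{lem:product} and sum over $X$.

This proves the inequality and the ``if'' part. For the list $\{de_1,\dots,de_j\}$ of multiples of the standard basis of $\Z^j$ we have $b_j(G)=(\#G[d])^j$. This gives the ``only if'' part, and also shows that the constant $\kappa^j$ cannot be lowered.
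\end{proof}

\begin{example}
For all lists of integer vectors, $b_j(\Z/4\Z)\le b_j((\Z/2\Z)^2)$. More generally, the cyclic group minimizes every $b_j$ among abelian groups of a given order. Freeness is needed: for $\Gamma=\Z/4\Z$ and $\A=\{2\}$ we have $b_0(\Z/4\Z)=2$ and $b_0((\Z/2\Z)^2)=0$.
\end{example}

\section{The combinatorics}
\label{sec:comb}

In this section $\Gamma$ is free, $0\notin\A$ and $r\ge1$. Choose linearly independent elements $\beta_1,\dots,\beta_r$ of $\A$. For $\sigma\subseteq[r]$ put $\beta_\sigma:=\{\beta_i\mid i\in\sigma\}$, and let $V_i:=\spn\{\beta_1,\dots,\beta_i\}$. The \emph{level} of a nonzero vector of $V_r$ is the least $i$ such that it lies in $V_i$. For a subspace $X\subseteq V_r$, let $\lev(X)$ be the set of levels of its nonzero vectors. Then
\begin{equation}
\label{eq:level}
\dim(X\cap V_i)=\#(\lev(X)\cap[i]).
\end{equation}
In particular, if $\alpha$ has level $i\notin\lev(X)$, then $\alpha\notin X$ and $\lev(X\oplus\Q\alpha)=\lev(X)\cup i$.

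Fix a finite abelian group $H$, possibly trivial, and let $\Pi$ be the set of primes dividing $\#H$. For a flat $X$ and $\alpha\in\A\smallsetminus X$, define
\begin{align*}
\gamma(X)&:=\sum_{\scS\in\Sp(X)}(-1)^{\#\scS-\dim X}s_H(Q_\scS),\\
\gamma(X;\alpha)&:=\sum_{\scS\in\Sp(X)}(-1)^{\#\scS-\dim X}s_H(Q_{\scS\cup\alpha}).
\end{align*}
Let $Y$ be a flat, and let $\psi$ run over the surjections $Y\cap\Gamma\to H$. Interchanging sums gives
\begin{equation}
\label{eq:gamma}
\gamma(Y)=\sum_\psi\nu_{\A_\psi}(Y),\qquad \gamma(X;\alpha)=\sum_{\psi(\alpha)=0}\nu_{\A_\psi}(X)\quad\text{if }Y=X\oplus\Q\alpha.
\end{equation}
In particular $\gamma(Y)\ge0$.

\begin{definition}\quad
\begin{enumerate}
\item For $\sigma\subseteq[r]$, let $g_H(\sigma)$ be the sum of $\gamma(X)$ over the flats $X$ with $\lev(X)=\sigma$.
\item A level $i\in[r]$ is \emph{plain} if every element of $\A$ of level $i$ is proportional to $\beta_i$ and lies in no $p\Gamma$ with $p\in\Pi$. Let $J$ be the set of plain levels, and $I:=[r]\smallsetminus J$.
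\end{enumerate}
\end{definition}

By construction,
\begin{equation}
\label{eq:g}
\chi_\A^{[H]}(t)=\sum_{\sigma\subseteq[r]}(-1)^{\#\sigma}g_H(\sigma)\,t^{\ell-\#\sigma}.
\end{equation}
We shall decompose $g_H$ into rooted up-sets. The main point is that $g_H$ at least doubles when a level from $I$ is added. We begin with independent lists. The \emph{support} of a homomorphism into $(\Q/\Z)^\scD$ is the set of its nonzero coordinates.

\begin{lemma}
\label{lem:independent}
Let $\scD\subseteq\A$ be linearly independent, and regard $Q_\scD$ as a subgroup of $\spn\scD/\langle\scD\rangle=(\Q/\Z)^\scD$. For $\scS\subseteq\scD$, the number $s_H(Q_\scS)$ counts the embeddings $H\to Q_\scD$ with support in $\scS$. Consequently, for $\alpha\in\scD$, both $s_H(Q_\scS)$ and $s_H(Q_{\scS\cup\alpha})-s_H(Q_\scS)$ are nonnegative nondecreasing functions of $\scS\subseteq\scD\smallsetminus\alpha$.
\end{lemma}

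\begin{proof}
The group $Q_\scS$ consists of the elements of $Q_\scD$ whose coordinates outside $\scS$ vanish. The difference counts the embeddings whose support contains $\alpha$ and lies in $\scS\cup\alpha$.
\end{proof}

\begin{lemma}
\label{lem:add}
Let $X$ be a flat and $\alpha\in\A\smallsetminus X$.
\begin{enumerate}
\item $\gamma(X;\alpha)\ge\gamma(X)$.
\item If $\alpha\in p\Gamma$ for some $p\in\Pi$, then $\gamma(X;\alpha)\ge2\gamma(X)$.
\item If $X=\spn\beta_\sigma$ and $\tau=\sigma\cap J$, then
$$\gamma(X;\alpha)-\gamma(X)\ge s_H(Q_{\beta_\tau\cup\alpha})-s_H(Q_{\beta_\tau}).$$
\end{enumerate}
\end{lemma}

\begin{proof}
For $p\in\Pi$ and $\scS\subseteq\A\cap X$, put $v_p(\scS):=s_{H_p}(Q_\scS)$ and $w_p(\scS):=s_{H_p}(Q_{\scS\cup\alpha})$. Then $\gamma(X)=E(\prod_pv_p)$ and $\gamma(X;\alpha)=E(\prod_pw_p)$. On $\Sp(X)$ these functions are $p$-local. They are also counting functions. Indeed, $v_p(\scS)$ counts the surjections $X\cap\Gamma\to H_p$ vanishing on $\scS$, and $w_p(\scS)$ counts the surjections $(X\oplus\Q\alpha)\cap\Gamma\to H_p$ vanishing at $\alpha$ and on $\scS$.

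(1) Since $X\cap\langle\scS\cup\alpha\rangle=\langle\scS\rangle$, the group $Q_\scS$ embeds in $Q_{\scS\cup\alpha}$. Thus $v_p\le w_p$, and Lemma \ref{lem:product} applies.

(2) The class of $\alpha/p$ in $Q_{\scS\cup\alpha}$ is killed by $p$. It is not in $Q_\scS$, because $\alpha/p\notin X+\Z\alpha$. So $Q_\scS\oplus\Z/p\Z$ embeds in $Q_{\scS\cup\alpha}$. An embedding $H_p\to Q_\scS$ can be paired with any of the at least $p$ homomorphisms $H_p\to\Z/p\Z$. Hence $w_p\ge2v_p$ for this prime, and Lemma \ref{lem:product} applies again.

(3) We first claim that for $p\in\Pi$ and $\beta_\sigma\subseteq\B\subseteq\A$,
\begin{equation}
\label{eq:claim}
E_\B(w_p-v_p)\ge(w_p-v_p)(\beta_\tau).
\end{equation}
Among the bases $\scS_0$ of $X$ with $\beta_\tau\subseteq\scS_0\subseteq\B$, choose one for which $\Lambda:=\Lambda_p(\scS_0)$ is minimal under inclusion. Suppose that $\eta\in\B\cap p\Lambda$. Then $\eta\in p\Gamma$, so the level of $\eta$ is not plain, and therefore $\eta\notin\spn\beta_\tau$. Thus some element of $\scS_0\smallsetminus\beta_\tau$ can be exchanged for $\eta$. The new basis lies in $\Lambda$ and does not span $\Lambda/p\Lambda$, which contradicts minimality. Hence $\B\cap p\Lambda=\emptyset$. Lemma \ref{lem:local} gives $E_\B(w_p-v_p)\ge(w_p-v_p)(\scS_0)$, and Lemma \ref{lem:independent}, applied to $H_p$ and $\scS_0\cup\alpha$, yields \eqref{eq:claim}.

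Now put $u_p:=\prod_{q<p}w_q\prod_{q>p}v_q$, with $q$ running over $\Pi$, so that
$$\prod_pw_p-\prod_pv_p=\sum_pu_p\,(w_p-v_p).$$
Expand $E(u_p(w_p-v_p))$ by \eqref{eq:expand}. All terms are nonnegative by Lemma \ref{lem:local}. Exactly $u_p(\beta_\sigma)$ of the sublists $\B_x$ contain $\beta_\sigma$, and $u_p(\beta_\sigma)\ge u_p(\beta_\tau)$ by Lemma \ref{lem:independent}. By \eqref{eq:claim},
$$\gamma(X;\alpha)-\gamma(X)\ge\sum_pu_p(\beta_\tau)\,(w_p-v_p)(\beta_\tau)=s_H(Q_{\beta_\tau\cup\alpha})-s_H(Q_{\beta_\tau}).\qedhere$$
\end{proof}

The two-element case of the next lemma rests on a rank two instance of Greene's inequality \cite{Gr75}, which we derive from Lemma \ref{lem:nu} along the way.

\begin{lemma}
\label{lem:cover}
Let $i\notin\sigma$, and let $\scD\subseteq\A$ consist of one element of level $i$, or of two non-proportional elements of level $i$. Then
$$g_H(\sigma\cup i)\ge\sum_{\alpha\in\scD}\ \sum_{\lev(X)=\sigma}\gamma(X;\alpha),$$
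where $X$ runs over flats.
\end{lemma}

\begin{proof}
Fix a flat $Y$ with $\lev(Y)=\sigma\cup i$ and a surjection $\psi:Y\cap\Gamma\to H$, and write $\nu:=\nu_{\A_\psi}$. Let $\mathcal X$ be the set of flats $X\subset Y$ with $\lev(X)=\sigma$, and put $N:=\sum_{X\in\mathcal X}\nu(X)$. We claim that
\begin{equation}
\label{eq:cover}
\nu(Y)\ge\#(\scD\cap\A_\psi)\cdot N.
\end{equation}
This is clear if $\scD\cap\A_\psi$ is empty. If $\alpha\in\scD\cap\A_\psi$, then Lemma \ref{lem:nu}(2) gives
\begin{equation}
\label{eq:weisner}
\nu(Y)=\sum_{X'\oplus\Q\alpha=Y}\nu(X').
\end{equation}
Every member of $\mathcal X$ occurs among the $X'$, so $\nu(Y)\ge N$.

Suppose that $\scD\cap\A_\psi$ has a second element $\alpha'$. Put $Z:=\Q\alpha\oplus\Q\alpha'$ and $N':=\sum_{W\oplus Z=Y}\nu(W)$. The subspaces $X'$ in \eqref{eq:weisner} that contain $\alpha'$ are not in $\mathcal X$. By Lemma \ref{lem:nu}(2), applied to each of them with $z=\alpha'$, they contribute $N'$ in total. So $\nu(Y)\ge N+N'$, and it remains to see that $N'\ge N$.

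Since $\alpha$ and $\alpha'$ both have level $i$, there is a nonzero $z\in Z\cap V_{i-1}$, and $Z=\Q z\oplus\Q\alpha$. By \eqref{eq:level}, every $X\in\mathcal X$ satisfies $X\cap V_{i-1}=Y\cap V_{i-1}$, so it contains $z$. By Lemma \ref{lem:nu}(2),
$$N\le\sum_{X\in\mathcal X}\ \sum_{W\oplus\Q z=X}\nu(W).$$
Each $W$ here satisfies $W\oplus Z=Y$ and determines $X$. Hence $N\le N'$, and \eqref{eq:cover} is proved.

Sum \eqref{eq:cover} over $\psi$ and $Y$, and use \eqref{eq:gamma}. Each pair $(\alpha,X)$ in the statement occurs for exactly one $Y$, namely $X\oplus\Q\alpha$.
\end{proof}

Decompositions of the following kind occur in game theory, in connection with population monotonic allocation schemes \cite{Sp90}.

\begin{proposition}
\label{prop:rooted}
If $H\ne0$, then $g_H$ is a finite (possibly empty) sum of indicator functions of rooted up-sets. For $H=0$, the same holds for $g_0-1$.
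\end{proposition}

\begin{proof}
Write $g=g_H$, and split it as $g(\sigma)=g(\sigma\cap J)+g'(\sigma)$.

\emph{The first summand.} Let $\tau\subseteq J$. A sublist $\scS$ has $\lev(\spn\scS)=\tau$ exactly when it is a union of nonempty lists $\scS_i$ $(i\in\tau)$, where $\scS_i$ consists of elements of level $i$. For $p\in\Pi$, each element of $\scS_i$ is a multiple of $\beta_i$ by a unit of $\Z_{(p)}$. So $s_H(Q_\scS)=s_H(Q_{\beta_\tau})$. The signs $(-1)^{\#\scS-\#\tau}$ of these sublists add up to $1$, whence
\begin{equation}
\label{eq:plain}
g(\tau)=s_H(Q_{\beta_\tau})\qquad(\tau\subseteq J).
\end{equation}
If $H=0$, it follows that $g(\sigma\cap J)=1$. If $H\ne0$, then by Lemma \ref{lem:independent}, $g(\sigma\cap J)$ counts the embeddings $H\to Q_{\beta_J}$ with support in $\beta_\sigma$. Each embedding has nonempty support, so it contributes the indicator function of a rooted up-set.

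\emph{The second summand.} Clearly $g'(\sigma)=0$ if $\sigma\cap I=\emptyset$. We claim that for $i\notin\sigma$,
\begin{equation}
\label{eq:growth}
g'(\sigma\cup i)\ge
\begin{cases}
g'(\sigma)&\text{if }i\in J,\\
2g'(\sigma)&\text{if }i\in I.
\end{cases}
\end{equation}
Put $\tau=\sigma\cap J$. If $i\in J$, use Lemma \ref{lem:cover} with $\scD=\{\beta_i\}$. Apply Lemma \ref{lem:add}(3) to the flat $\spn\beta_\sigma$, and Lemma \ref{lem:add}(1) to the others. With \eqref{eq:plain}, this gives $g(\sigma\cup i)-g(\sigma)\ge g(\tau\cup i)-g(\tau)$, as required.

If $i\in I$, then at level $i$ the list $\A$ has two non-proportional elements, or an element of $p\Gamma$ with $p\in\Pi$. In both cases Lemmas \ref{lem:cover} and \ref{lem:add} give $g(\sigma\cup i)\ge2g(\sigma)$. Hence $g'(\sigma\cup i)\ge2g(\sigma)-g(\tau)\ge2g'(\sigma)$. This proves \eqref{eq:growth}. Since $g'(\emptyset)=0$, it also follows that $g'\ge0$.

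For $a\in I$, an integer $m\ge0$ and $\sigma\ni a$, put
\begin{align*}
\theta_{a,m}(\sigma)&:=m\cdot\#(\sigma\cap I)+\#(\sigma\cap I\cap[a]),\\
U_{a,m}&:=\{\sigma\subseteq[r]\mid a\in\sigma,\ g'(\sigma)\ge\theta_{a,m}(\sigma)\}.
\end{align*}
Fix $\sigma$ with $\sigma\cap I\neq\emptyset$. As $(a,m)$ runs over $(\sigma\cap I)\times\Z_{\ge0}$, the number $\theta_{a,m}(\sigma)$ takes every positive integer value exactly once. So $g'$ is the sum of the indicator functions of the $U_{a,m}$, and only finitely many of them are nonempty.

Adding an element of $J$ to $\sigma$ does not change $\theta_{a,m}(\sigma)$. Adding an element of $I$ increases it by at most $m+1\le\theta_{a,m}(\sigma)$, so at most doubles it. By \eqref{eq:growth}, each nonempty $U_{a,m}$ is an up-set, and it has root $a$.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $\A$ be a list of nonzero elements of rank $r\ge1$ in a free abelian group, and let $G$ be a torsion-wise finite abelian group. There are a simplicial poset $P$ and an order-preserving map $x\mapsto H_x$ from $P$ to the finite subgroups of $G$ with the following properties.
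\begin{enumerate}
\item The number of faces $x$ of rank $j$ with $H_x=H$ is the sum of $|\mu(\scC)|$ over the layers $\scC\in L(G)$ of rank $j$ and type $H$.
\item For every subgroup $K\le G$, the order ideal $P[K]:=\{x\in P\mid H_x\le K\}$ is a pure, strongly connected simplicial poset of rank $r$, and
$$\chi_{P[K]}(t)=\chi^K_\A(t).$$
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:rooted} to every subgroup $H\le G[\rho]$. Let $U_1,\dots,U_N$ be all the rooted up-sets obtained, with repetitions, and let $H^{(n)}$ be the subgroup from which $U_n$ comes. Put
$$P:=2^{[r]}\sqcup\{(n,\sigma)\mid1\le n\le N,\ \sigma\in U_n\}.$$
Order $2^{[r]}$ by inclusion. Let $(n,\tau)\le(n,\sigma)$ if $\tau\subseteq\sigma$, and let $\tau<(n,\sigma)$ if $\tau\subseteq\sigma$ and $\tau\notin U_n$. Geometrically, for each $n$ we glue a new simplex to the simplex $2^{[r]}$ along the subcomplex $2^{[r]}\smallsetminus U_n$.

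Since $U_n$ is an up-set not containing $\emptyset$, this is a partial order with least element $\emptyset$, and the interval below $(n,\sigma)$ is isomorphic to $2^\sigma$. The facets are $[r]$ and the $(n,[r])$. If $a$ is a root of $U_n$, then $[r]\smallsetminus a$ is a common face of $[r]$ and $(n,[r])$.

Put $H_x:=0$ for $x\in2^{[r]}$ and $H_{(n,\sigma)}:=H^{(n)}$. Then $P[K]$ is the result of the same construction applied to those $U_n$ with $H^{(n)}\le K$. Hence it is strongly connected of rank $r$. The number of faces of rank $j$ with $H_x=H$ is $\sum_{\#\sigma=j}g_H(\sigma)$. Now (1) follows from \eqref{eq:g} and Proposition \ref{prop:layers}, and the formula in (2) from \eqref{eq:g} and \eqref{eq:types}.
\end{proof}

\begin{remark}
Unlike $L(G)$, the poset $P$ is built from a choice, that of $\beta_1,\dots,\beta_r$. The same is true of the broken circuit complex, which requires an ordering of $\A$.
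\end{remark}

\section{The constituents}
\label{sec:const}

We keep the assumptions of Section \ref{sec:comb}, except in Remark \ref{rem:torsion}.

\subsection{Via simplicial posets}
Take $G=\mathbb S^1$ in Theorem \ref{thm:main}, and write $P[k]$ for $P[G[k]]$.

\begin{corollary}
\label{cor:constituents}
For every $k>0$, the poset $P[k]$ is a pure, strongly connected simplicial poset of rank $r$ with $\chi_{P[k]}(t)=f^k_\A(t)$. If $k\mid k'$, then $P[k]$ is an order ideal of $P[k']$.
\end{corollary}

\begin{corollary}
\label{cor:inequalities}
If $k\mid k'$, then $\bb(k)-\bc\in\K_r$ and $\bb(k')-\bb(k)\in\K_r$. More generally, $\bb(G)-\bc$ and $\bb(G')-\bb(G)$ lie in $\K_r$ whenever $G\le G'$. In particular, the numbers $b_j=b_j(G)$ satisfy
\begin{gather*}
b_j\ge\binom rj+(b_1-r)\binom{r-1}{j-1}\quad(1\le j\le r),\\
b_0\le b_1\le\cdots\le b_{\lceil r/2\rceil},\qquad b_j\le b_{r-j}\quad(j\le r/2).
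\end{gather*}
\end{corollary}

\begin{proof}
By \eqref{eq:types}, \eqref{eq:g} and Proposition \ref{prop:rooted}, each of the differences counts by size the members of a collection of rooted up-sets. So Lemma \ref{lem:cone}(1) applies. Thus $b_j=\binom rj+u_j\binom{r-1}{j-1}$ with $0\le b_1-r=u_1\le\dots\le u_r$, which gives the lower bound. It also shows that $b_j/\binom rj=1+ju_j/r$ is nondecreasing in $j$, which gives the other inequalities.
\end{proof}

For $G=0$, the lower bound is that of Dowling and Wilson \cite{DW74}.

\begin{example}
\label{ex:small}
Let $\A=\{(2,0),(1,2)\}\subset\Z^2$. Then
$$f^1_\A=t^2-2t+1,\qquad f^2_\A=t^2-3t+2,\qquad f^4_\A=t^2-3t+4.$$
The circle $\{z_1=-1\}$ meets $\{z_1z_2^2=1\}$ only in points of order $4$. So it is both an atom and a maximal element of $L[2]$. Hence $L[2]$ is not pure, and it becomes disconnected when its least element is removed. On the other hand, $P[1]$ is the face poset of an edge, $P[2]$ is that of a path with two edges, and $P[4]$ is obtained by tripling the first edge.
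\end{example}

\subsection{The converse}
By Lemma \ref{lem:cone}, the face numbers of all strongly connected simplicial posets of rank $r$ lie in $\bc+\K_r$. We now show that constituents approach every direction of this cone.

\begin{theorem}
\label{thm:converse}
Let $r\ge1$.
\begin{enumerate}
\item Let $\bx\in\K_r$ with $x_r\le1$, and let $\varepsilon>0$. There are a list $\A$ of nonzero vectors of rank $r$ in $\Z^r$ and a squarefree $k>1/\varepsilon$ such that $\bb(1)=\bc$ and every coordinate of $(\bb(k)-\bc)/k-\bx$ has absolute value less than $\varepsilon$.
\item Let $m\ge1$. As $\A$ runs over the lists of nonzero integer vectors of rank $r$, and $k_1\mid k_2\mid\cdots\mid k_m$ over all chains of divisors, the closed convex hull of the points
$$\bigl(\bb(k_1)-\bc,\ \bb(k_2)-\bb(k_1),\ \dots,\ \bb(k_m)-\bb(k_{m-1})\bigr)$$
is exactly $\K_r\times\cdots\times\K_r$.
\end{enumerate}
\end{theorem}

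\begin{proof}
(1) Put $u_j:=x_j/\binom{r-1}{j-1}$, so that $0\le u_1\le\dots\le u_r\le1$, and let $\delta:=\varepsilon/(3\cdot2^r)$. Let $\Omega$ run over the nonempty initial segments of the sequence of primes greater than $1/\delta$. The number $1-\prod_{q\in\Omega}(1-1/q)$ starts below $\delta$, grows in steps smaller than $\delta$, and tends to $1$. So there are nonempty finite sets $\Omega_1\subseteq\dots\subseteq\Omega_r$ of such primes for which
$$\omega_j:=1-\prod_{q\in\Omega_j}(1-1/q)\quad\text{satisfies}\quad|\omega_j-u_j|\le\delta.$$
For the nonempty sets $\tau\subseteq[r-1]$, choose distinct primes $p_\tau\notin\Omega_r$ whose reciprocals add up to less than $\delta$. Put $p_\emptyset:=1$ and $k:=\prod_\tau p_\tau\prod_{q\in\Omega_r}q$. By the Chinese remainder theorem, there is $v\in\Z^r$ with
$$v\equiv\sum_{i\in\tau}e_i\pmod{p_\tau}\quad(\tau\ne\emptyset),\qquad v\equiv e_r\pmod q\quad(q\in\Omega_r).$$
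Define $\A:=\{e_1,\dots,e_{r-1}\}\cup\A'$, where
$$\A':=\left\{\frac{k}{p_\tau q}\,v\ \middle|\ \tau\subseteq[r-1],\ q\in\Omega_{\#\tau+1}\right\}.$$
The last coordinate of $v$ is nonzero, so $e_1,\dots,e_{r-1},v$ are independent and $\bb(1)=\bc$.

Let $\varphi$ be a uniformly random element of $\Hom(\Z^r,\Z/k\Z)$. For every $\scS\subseteq\A$,
$$\#\Hom(Q_\scS,\Z/k\Z)=k^{r_\scS}\Pr(\varphi(\scS)=0).$$
A sublist of rank $j\ge1$ consists either of $j$ of the $e_i$, or of $j-1$ of them together with a nonempty sublist of $\A'$. By inclusion-exclusion,
\begin{equation}
\label{eq:probability}
b_j(k)=\binom{r-1}{j}+k\sum_{\sigma\subseteq[r-1],\ \#\sigma=j-1}\pi_\sigma,
\end{equation}
where $\pi_\sigma$ is the probability that $\varphi$ vanishes at some element of $\A'$, given that $\varphi(e_i)=0$ for all $i\in\sigma$.

Under this condition, the residues of $y:=\varphi(v)$ modulo the prime factors of $k$ are independent. The residue modulo $p_\tau$ is zero if $\tau\subseteq\sigma$, and all other residues are uniformly distributed. The event in question is that $p_\tau q$ divides $y$ for some $\tau$ and some $q\in\Omega_{\#\tau+1}$. If some $q\in\Omega_j$ divides $y$, it occurs with $\tau=\sigma$. Otherwise it can occur only if $p_\tau$ divides $y$ for some $\tau\not\subseteq\sigma$. Therefore $\omega_j\le\pi_\sigma\le\omega_j+\delta$, and \eqref{eq:probability} gives
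$$\left|\frac{b_j(k)-\binom rj}{k}-x_j\right|\le\sum_{\#\sigma=j-1}\left|\pi_\sigma-\frac1k-u_j\right|\le3\delta\binom{r-1}{j-1}<\varepsilon.$$

(2) The hull lies in $\K_r\times\dots\times\K_r$ by Corollary \ref{cor:inequalities}. It contains the origin, which comes from a basis of $\Z^r$. Fix $i\in[m]$. Take $\A$ and $k$ from (1), with $k_1=\dots=k_{i-1}=1$ and $k_i=\dots=k_m=k$. The resulting point has $\bb(k)-\bc$ in position $i$ and zero elsewhere. For $0\le\lambda\le k$, its multiple by $\lambda/k$ lies in the hull. Letting $\varepsilon\to0$, we see that the hull contains the point with $\lambda\bx$ in position $i$, for every $\lambda\ge0$. So it contains each factor $\K_r$, and by convexity their product.
\end{proof}

Characteristic polynomials of toric arrangements need not be log-concave \cite[\S8]{DM13}. For constituents, Corollary \ref{cor:inequalities} says that the first half of the coefficients is nondecreasing, while the second half can be in any order. This parallels the theorem of Cutler and Pebody on well-covered graphs \cite{CP17}.

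\begin{corollary}
Let $h=\lfloor r/2\rfloor+1$. For every permutation $\pi$ of $\{h,\dots,r\}$, there are a list of nonzero integer vectors of rank $r$ and an integer $k$ with
$$b_{\pi(h)}(k)<b_{\pi(h+1)}(k)<\dots<b_{\pi(r)}(k).$$
\end{corollary}

\begin{proof}
The numbers $\binom{r-1}{j-1}$ decrease strictly for $j\ge h$. So $\bx\in\K_r$ whenever $x_j=0$ for $j<h$ and $x_h,\dots,x_r$ are close enough to $1/2$. Choose these in the prescribed order and apply Theorem \ref{thm:converse}(1) with small $\varepsilon$.
\end{proof}

We end by showing that three natural strengthenings are false.

\begin{remark}
For $r\ge3$, the posets $P[k]$ cannot always be chosen shellable, or even Cohen--Macaulay. A Cohen--Macaulay simplicial poset satisfies $\sum_j(-1)^{r-j}n_j(P)\ge0$ \cite{St91}. This linear form equals $2-r$ at $\bx=(0,\dots,0,r-1,1)\in\K_r$, so by Theorem \ref{thm:converse} it is negative at some $\bb(k)$.
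\end{remark}

\begin{remark}
The converse is only asymptotic: not every strongly connected simplicial poset has the face numbers of a constituent. Two triangles glued along two edges have face numbers $(1,3,5,2)$. Suppose that $r=3$ and $b_1(k)=3$. By Proposition \ref{prop:layers}, there are only three $\Z/k\Z$-layers of rank one. Hence $\A$ lies on three lines and has no element divisible by a prime factor of $k$. So all levels are plain for every $H\le\Z/k\Z$. By \eqref{eq:plain} and Lemma \ref{lem:independent}, the number $b_3(k)-b_2(k)+b_1(k)-b_0(k)$ counts embeddings with full support and is nonnegative, whereas $2-5+3-1=-1$. We do not have a description of the individual polynomials that occur.
\end{remark}

\begin{remark}
\label{rem:torsion}
Theorem \ref{thm:main} fails if $\Gamma$ has torsion. Let $p$ be a prime, let $\Gamma=\Z^r\oplus\langle\zeta\rangle$ with $\zeta$ of order $p$, and for $0\le j\le r$ let
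$$\A=\{\zeta,\ pe_1,\dots,pe_j,\ pe_{j+1}-\zeta,\dots,pe_r-\zeta\}.$$
A layer in $L(\Z/p\Z)$ has $\psi(\zeta)\ne0$, so it vanishes at none of the elements $pe_i-\zeta$. Proposition \ref{prop:layers} gives
$$f^1_\A(t)=0,\qquad f^p_\A(t)=(p-1)(t-p)^j\,t^{r-j}.$$
As $p\to\infty$, the vector $\bb(p)/p^{j+1}$ tends to the $j$-th unit vector. Arguing as in Theorem \ref{thm:converse}(2), we find that the closed convex hull of the pairs $(\bb(k),\bb(k')-\bb(k))$ with $k\mid k'$ is now the whole nonnegative orthant. Thus the inequalities of Chen and Wang generate all linear inequalities when torsion is allowed, and those of Corollary \ref{cor:inequalities} do so for lists of nonzero integer vectors.
\end{remark}

\begin{thebibliography}{HTY23}

\bibitem[Bj92]{Bj92}
A. Bj\"orner, \emph{The homology and shellability of matroids and geometric lattices}, in: Matroid Applications, Cambridge Univ. Press, 1992, 226--283.

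\bibitem[BM14]{BM14}
P. Br\"and\'en and L. Moci, \emph{The multivariate arithmetic Tutte polynomial}, Trans. Amer. Math. Soc. \textbf{366} (2014), 5523--5540.

\bibitem[CF26]{CF26}
Y. Cao and H. Fu, \emph{Characteristic quasi-polynomials of truncated arrangements}, arXiv:2601.02912.

\bibitem[CW12]{CW12}
B. Chen and S. Wang, \emph{Comparison on the coefficients of characteristic quasi-polynomials of integral arrangements}, J. Combin. Theory Ser. A \textbf{119} (2012), 271--281.

\bibitem[CP17]{CP17}
J. Cutler and L. Pebody, \emph{Maximal-clique partitions and the Roller Coaster Conjecture}, J. Combin. Theory Ser. A \textbf{145} (2017), 25--35.

\bibitem[DM13]{DM13}
M. D'Adderio and L. Moci, \emph{Arithmetic matroids, the Tutte polynomial and toric arrangements}, Adv. Math. \textbf{232} (2013), 335--367.

\bibitem[DW74]{DW74}
T. A. Dowling and R. M. Wilson, \emph{The slimmest geometric lattices}, Trans. Amer. Math. Soc. \textbf{196} (1974), 203--215.

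\bibitem[DrW92]{DrW92}
A. Dress and W. Wenzel, \emph{Valuated matroids}, Adv. Math. \textbf{93} (1992), 214--250.

\bibitem[Gr75]{Gr75}
C. Greene, \emph{An inequality for the M\"obius function of a geometric lattice}, Stud. Appl. Math. \textbf{54} (1975), 71--74.

\bibitem[HTY23]{HTY23}
A. Higashitani, T. N. Tran and M. Yoshinaga, \emph{Period collapse in characteristic quasi-polynomials of hyperplane arrangements}, Int. Math. Res. Not. IMRN (2023); arXiv:2105.02367.

\bibitem[KTT08]{KTT08}
H. Kamiya, A. Takemura and H. Terao, \emph{Periodicity of hyperplane arrangements with integral coefficients modulo positive integers}, J. Algebraic Combin. \textbf{27} (2008), 317--330.

\bibitem[KNT25]{KNT25}
M. Kuroda, N. Nakashima and S. Tsujie, \emph{The coboundary quasi-polynomials of hyperplane arrangements over residually finite Dedekind domains}, arXiv:2512.10838.

\bibitem[KT24]{KT24}
M. Kuroda and S. Tsujie, \emph{The characteristic quasi-polynomials of hyperplane arrangements over residually finite Dedekind domains}, Enumer. Comb. Appl. (2024).

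\bibitem[LTY21]{LTY21}
Y. Liu, T. N. Tran and M. Yoshinaga, \emph{$G$-Tutte polynomials and abelian Lie group arrangements}, Int. Math. Res. Not. IMRN (2021); arXiv:1707.04551.

\bibitem[Mo12]{Mo12}
L. Moci, \emph{A Tutte polynomial for toric arrangements}, Trans. Amer. Math. Soc. \textbf{364} (2012), 1067--1088.

\bibitem[Ro64]{Ro64}
G.-C. Rota, \emph{On the foundations of combinatorial theory I. Theory of M\"obius functions}, Z. Wahrscheinlichkeitstheorie und Verw. Gebiete \textbf{2} (1964), 340--368.

\bibitem[Sp90]{Sp90}
Y. Sprumont, \emph{Population monotonic allocation schemes for cooperative games with transferable utility}, Games Econom. Behav. \textbf{2} (1990), 378--394.

\bibitem[St91]{St91}
R. P. Stanley, \emph{$f$-vectors and $h$-vectors of simplicial posets}, J. Pure Appl. Algebra \textbf{71} (1991), 319--331.

\bibitem[TY19]{TY19}
T. N. Tran and M. Yoshinaga, \emph{Combinatorics of certain abelian Lie group arrangements and chromatic quasi-polynomials}, J. Combin. Theory Ser. A \textbf{165} (2019), 258--272; arXiv:1805.03365.

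\bibitem[WYZ12]{WYZ}
S. Wang, Y.-N. Yeh and F. Zhou, \emph{Bounds on characteristic polynomials}, arXiv:1209.5185.

\end{thebibliography}

\end{document}
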